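\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}

\newcommand{\E}{\mathfrak{E}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\TTR}{\mathcal{T}_{\mathrm r}}
\newcommand{\T}{\cdot_{\TT}}
\newcommand{\TR}{\cdot_{\TTR}}
\newcommand{\ph}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
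\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The domain of the renormalized time-ordered product\\ in perturbative algebraic quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fredenhagen and Rejzner showed that the time-ordered products of causal perturbation theory are the iterates of a binary product, defined on time-ordered multilocal functionals. For the scalar field on an arbitrary globally hyperbolic spacetime, we extend this product to all equicausal functionals with a finite degree of nonlocality. They form an algebra under the operator product which contains all local functionals and all polynomial microcausal functionals. The extension is commutative, associative and equivalent to the pointwise product. It obeys causal factorization for arbitrary factors, agrees with the nonrenormalized product when one factor is regular, and preserves supports up to any prescribed resolution. The main tool is the theorem that the classical algebra is a polynomial ring. We also prove that the natural stronger statements are false. There is no extension to all microcausal, or even all equicausal, functionals, and already on polynomial functionals no extension is field independent or preserves supports exactly.
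\end{abstract}

\section{Introduction}

Perturbative algebraic quantum field theory describes interactions by the interplay of two products of functionals of the field, the operator product $\star$ and the time-ordered product. On regular functionals both are given by explicit formulas. On local functionals the second one has to be renormalized, and the method of Epstein and Glaser \cite{EG}, in its extension to curved spacetimes \cite{BF,HW1,HW2}, delivers a sequence of multilinear maps $\TT_n$ in place of a product.

The question whether these maps come from a binary product goes back to \cite{BDF} and was answered by Fredenhagen and Rejzner \cite{FR}. They proved that the algebra of multilocal functionals is the symmetric algebra over the local functionals vanishing at $0$ \cite[Theorem 3.1]{FR}. The maps $\TT_n$ therefore combine into one operator $\TTR$, which carries the pointwise product to a commutative and associative product $\TR$. Their renormalized Batalin--Vilkovisky formalism is built on it.

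As noted in \cite{FR}, this product is defined only on a part of the algebra of observables, the image of the multilocal functionals under $\TTR$. That space is not closed under $\star$. Formulas in which the two products alternate, such as the one for the inverse of Bogoliubov's map, thus lose their meaning after renormalization. Gwilliam and Rejzner \cite{GR} have lifted the construction to multilocal differential forms, and the interacting operator product has been studied for regular observables in \cite{HR}. But the domain of $\TR$ in current use is still that of \cite{FR}; see for example \cite{GrR}. For $\star$, on the other hand, a large domain is known: Hawkins, Rejzner and Visser \cite{HRV} showed that the equicausal functionals, a subclass of the microcausal ones, are closed under it.

One would like to have the time-ordered product on this whole algebra, with all the properties that it has on regular functionals. In this paper we show that this is impossible, and that a large part of it can nevertheless be achieved. We say that a functional has degree at most $n$ if any $n+1$ variations with pairwise disjoint supports annihilate it. Theorem \ref{thm:main} extends any given renormalized time-ordered product to all equicausal functionals of finite degree, and likewise to the algebra of all polynomial microcausal functionals. The two products then have the same domain, and they coincide on every pair of causally ordered elements. Theorems \ref{thm:local} and \ref{thm:infinite} show that the extension cannot be made field independent or exactly local, and that the restriction on the degree cannot be dropped.

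The construction has three steps. We first generalize \cite[Theorem 3.1]{FR} by showing that the algebra of functionals of finite degree is a polynomial ring. For polynomial functionals this is an instance of a criterion of Erman, Sam and Snowden \cite[Theorem 1.2]{ESS}: a connected graded commutative algebra in characteristic zero is a polynomial ring if each nonzero homogeneous element of positive degree is moved by some derivation of negative degree. Our proof is inspired by theirs. Functional derivatives do not lower our degree, however, and we replace them by derivatives followed by freezing the field in a small region. In the second step we construct a time ordering which resolves supports only up to a finite partition of unity. In the third step we use these approximate time orderings to show that the linear conditions on an exact one are consistent.

The notion of degree is a higher order version of the additivity of local functionals \cite{BDF,BDLR}, modelled on the polynomial functors of Weiss \cite{Weiss}. The counterexamples use sums over shrinking disjoint regions, as in the proof of Peetre's theorem \cite{Peetre}.

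\section{Nonrenormalized products}
\subsection{Scalar field}\label{sec:scalar}

Let $M$ be a globally hyperbolic spacetime of dimension $d\ge2$, let $\E=C^\infty(M,\RR)$, and let $\D$ be the space of test functions. We identify functions and densities by means of the metric, and write $\ph(f)=\int f\ph$. For compact sets, $K\gtrsim L$ means $K\cap J^-(L)=\emptyset$. Since the causal relation is closed, this persists for small neighbourhoods of $K$ and $L$.

A \emph{functional} is a smooth map $F:\E\to\CC$ whose support, the closure of $\bigcup_\ph\supp F^{(1)}(\ph)$, is compact. We write $\pa_\psi F=\langle F^{(1)},\psi\rangle$ for $\psi\in\E$. A functional is \emph{local} if it is the integral of a smooth function of the jet of $\ph$, and \emph{regular} if all $F^{(k)}(\ph)$ are smooth. It is \emph{microcausal} if the wave front set of $F^{(k)}(\ph)$ avoids $\overline V_+^{\,k}\cup\overline V_-^{\,k}$, where $\overline V_\pm$ are the closed light cones. It is \emph{equicausal} if, for each $k\geq 1$ and each compact $C\subset\E$, the set $F^{(k)}(C)$ is bounded in H\"ormander's space $\mathcal D'_\Xi(M^k)$ for some closed cone $\Xi$ which avoids $\overline V_+^{\,k}\cup\overline V_-^{\,k}$.

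Let $P$ be the Klein--Gordon operator, with Green operators $\Delta_R$ and $\Delta_A$. We fix a Hadamard bisolution $\Delta_+$ with antisymmetric part $\frac i2(\Delta_R-\Delta_A)$. The Feynman propagator $H_F=\Delta_++i\Delta_A$ is symmetric and maps $\D$ to smooth functions. It satisfies $H_FP=i\,\id$ on $\D$, and $H_F(x,y)=\Delta_+(x,y)$ for $x\notin J^-(y)$. The two products are
\[
F\star G=\sum_k\frac{\hbar^k}{k!}\langle F^{(k)},\Delta_+^{\otimes k}G^{(k)}\rangle,\qquad
F\T R=\sum_k\frac{\hbar^k}{k!}\langle F^{(k)},H_F^{\otimes k}R^{(k)}\rangle .
\]
We use from \cite{HRV} that local functionals and polynomial microcausal functionals are equicausal, and that $\star$ is an associative product on formal power series of equicausal functionals. Functionals with spacelike separated supports commute under $\star$.

The product $F\T R$ will be used only when $R$ is a regular polynomial. For such $R$ we put
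\[
\TT R=\exp\Big(\tfrac\hbar2\big\langle H_F,\tfrac{\delta^2}{\delta\ph^2}\big\rangle\Big)R,\qquad F\bullet R=F\T\TT R .
\]
Then
\begin{align}
(F\bullet R)\bullet R'&=F\bullet(RR'),\label{eq:module}\\
(F\bullet R)\star(F'\bullet R')&=(F\star F')\bullet(RR')\quad\text{if }\ \supp F\cup\supp R\gtrsim\supp F'\cup\supp R'.\label{eq:interchange}
\end{align}
To see this, expand into contractions. All terms are defined, because each line attached to a regular factor is smeared with a test function. The two sides of \eqref{eq:module} consist of the same terms. Those of \eqref{eq:interchange} differ only in that some lines from an unprimed to a primed factor carry $\Delta_+$ on the left and $H_F$ on the right, and these agree on the supports in question.

\subsection{Functionals of finite degree}

\begin{definition}
A functional $F$ has \emph{degree at most $n$} if $\pa_{\psi_0}\cdots\pa_{\psi_n}F=0$ whenever $\psi_0,\dots,\psi_n$ have pairwise disjoint supports. Equivalently, every $F^{(n+1)}(\ph)$ vanishes on the set of pairwise distinct points.
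\end{definition}

For a space $\B$ of functionals, $\B_n$ denotes the subspace of degree at most $n$, and $\B_n=0$ for $n<0$. The functionals of degree $0$ are the constants. Local functionals have degree at most $1$, whether or not they are polynomial. A regular functional of degree at most $n$ is a polynomial of degree at most $n$. By integration, a functional of degree at most $n$ satisfies
\begin{equation}\label{eq:difference}
\sum_{I\subset\{0,\dots,n\}}(-1)^{|I|}F\Big(\ph+\sum_{i\in I}\psi_i\Big)=0
\end{equation}
for $\psi_i$ with pairwise disjoint supports.

The operators $\pa_\psi$ are derivations of the pointwise product, of $\star$ and of $\bullet$. Hence, for each of these products and at each order in $\hbar$, the degree of a product is at most the sum of the degrees, and its support lies in the union of the supports. The degree is also not raised by $\pa_\psi$, or by a substitution $\ph\mapsto\theta\ph+\psi$ with $\theta,\psi\in\E$.

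Let $\F_\fin$ be the algebra of equicausal functionals of finite degree, and $\F_\pol\subset\F_\fin$ the algebra of polynomial microcausal functionals. \emph{From now on $\F$ denotes either of these two algebras}, and $\fA=\F[[\hbar]]$. We write $\F_\loc$ and $\F_\reg$ for the local and the regular elements of $\F$, and $\F(O)$ for the elements with support in an open set $O$. The space $\fA$ is closed under $\star$, under $\T$ with elements of $\F_\reg$, under $\pa_\psi$ and under the above substitutions (see Appendix \ref{app:closure}).

\section{Renormalized time-ordered product}
\subsection{Causal perturbation theory}

As in \cite{FR}, our input is a sequence of symmetric multilinear maps $\TT_n:\F_\loc^n\to\fA$ given by causal perturbation theory \cite{EG,BF,HW1,HW2,BDF}. We use the following properties.
\begin{enumerate}[{\bf T1.}]
\item $\TT_0=1$, $\TT_1=\id$ and $\TT_n(F_1,\dots,F_n)=F_1\cdots F_n+O(\hbar)$.
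\item $\TT_n(F_1,\dots,F_n)=\TT_k(F_1,\dots,F_k)\star\TT_{n-k}(F_{k+1},\dots,F_n)$ if $\supp F_i\gtrsim\supp F_j$ for all $i\le k<j$.
\item $\pa_\psi\TT_n(F_1,\dots,F_n)=\sum_i\TT_n(F_1,\dots,\pa_\psi F_i,\dots,F_n)$.
\item $\TT_{n+1}(F_1,\dots,F_n,\ph(f))=\TT_n(F_1,\dots,F_n)\T\ph(f)$ for $f\in\D$.
\end{enumerate}
If $\TT_1\ne\id$, one first composes each argument with $\TT_1^{-1}$, as is done in \cite{FR}. By T2, an argument equal to $1$ can be omitted. By T3, $\TT_n(F_1,\dots,F_n)$ has degree at most $n$ and support in $\bigcup\supp F_i$. That the usual constructions have equicausal values is checked in Appendix \ref{app:closure}.

The domain of the binary product of \cite{FR} is not closed under $\star$. Indeed, for $F=\int f\ph^2$ with $0\neq f\in\D$, the leading coefficient of $F\star F-\TT_2(F,F)$ has a second derivative which is singular at null related points, so it is not multilocal.

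To describe the localization of our extension, we call a family $\sO$ of open subsets of $M$ a \emph{resolution} if it contains $M$, is closed under finite intersections, and has no infinite strictly decreasing chain. For example, given a locally finite cover of $M$ by relatively compact open sets, one may take $M$ together with all finite unions of finite intersections of members of the cover.

\begin{theorem}\label{thm:main}
Let $(\TT_n)$ satisfy {\rm T1--T4} and let $\sO$ be a resolution. There is a $\CC[[\hbar]]$-linear bijection $\TTR=\id+O(\hbar)$ of $\fA$ such that $\TTR$ and the commutative and associative product
\[
A\TR B=\TTR\big(\TTR^{-1}A\cdot\TTR^{-1}B\big),\qquad A,B\in\fA,
\]
have the following properties.
\begin{enumerate}[\rm(i)]
\item $\TTR(F_1\cdots F_n)=F_1\TR\cdots\TR F_n=\TT_n(F_1,\dots,F_n)$ for $F_i\in\F_\loc$.
\item $A\TR B=A\star B$ for all $A,B\in\F$ with $\supp A\gtrsim\supp B$.
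\item $\TTR R=\TT R$ and $A\TR R=A\T R$ for all $R\in\F_\reg$ and $A\in\F$.
\item $\TTR$ maps $\F_n(O)[[\hbar]]$ onto itself for all $n$ and all $O\in\sO$. In particular $\F(O)[[\hbar]]$ is closed under both $\star$ and $\TR$.
\end{enumerate}
\end{theorem}

By (i), the product extends that of \cite{FR}. By (iv), given a Riemannian metric and $\varepsilon>0$, one can arrange that $A\TR B$ is supported within distance $\varepsilon$ of $\supp A\cup\supp B$, for all $A,B$ and at all orders in $\hbar$. The proof occupies the rest of this section.

\subsection{Factorization of functionals of finite degree}

We shall need the factorization theorem for multiplets of fields. Let $\Lambda$ be a finite set. Supports and degrees of functionals on $\E^\Lambda$ are defined as before, the support of $\psi\in\E^\Lambda$ being the union of the supports of its components.

A unital algebra $\B$ of functionals of finite degree on $\E^\Lambda$ is called \emph{stable} if
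\begin{itemize}
\item it is invariant under all $\pa_\psi$ and all substitutions $\ph\mapsto\theta\ph+\psi$, with $\theta\in\E$ and $\psi\in\E^\Lambda$;
\item for $F\in\B$, the support of $F^{(1)}(\ph)$ never has an isolated point.
\end{itemize}
The second condition holds if the first derivatives are microcausal, since a nonzero distribution supported at a point is singular in every direction. In particular $\F$ is stable. For $n\ge1$ let
\[
\N_n(\B)=\B_{n-1}+\sum_{0<a<n}\B_a\B_{n-a}
\]
be the space of decomposable elements of $\B_n$. A \emph{generating system} is a union $G=\bigcup_{n\ge1}G_n$, where $G_n\subset\B_n$ represents a basis of $\B_n/\N_n(\B)$. The elements of $G_n$ have \emph{weight} $n$. The weight $w(m)$ of a monomial $m$ in the generators is the sum of the weights of its factors.

\begin{theorem}\label{thm:free}
Let $\B$ be a stable algebra.
\begin{enumerate}[\rm(a)]
\item For every generating system, the monomials of weight at most $n$ form a basis of $\B_n$. Thus $\B$ is the polynomial ring on $G$.
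\item If $\B'\subset\B$ is a stable subalgebra, then $\B'\cap\N_n(\B)=\N_n(\B')$. Thus every generating system of $\B'$ extends to one of $\B$.
\end{enumerate}
\end{theorem}

Since $\N_1(\F)=\CC$, any basis of the local functionals vanishing at $0$ is part of a generating system of $\F$. So (a) contains \cite[Theorem 3.1]{FR}. Both parts follow from one lemma.

\begin{lemma}\label{lem:key}
Let $\B'\subset\B$ be stable algebras with generating systems $G'$ and $G$, and let $G'_k\subset G_k$ for $k<n$. Assume that {\rm(a)} holds for $G$ in all degrees less than $n$. Let $Y$ be a polynomial in the generators of weight less than $n$, homogeneous of weight $n$. If the functional defined by $Y$ lies in $\B'+\B_{n-1}$, then only elements of $G'$ occur in $Y$.
\end{lemma}

\begin{proof}
Suppose that other generators occur. Let $a$ be the largest of their weights, and let $v_1,\dots,v_s$ be those of weight $a$. They are linearly independent modulo
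\[
J=\N_a(\B)+\B'_a .
\]
Put $b=n-a$, so that $0<b<n$. Each $y_k=\pa Y/\pa v_k$ is a nonzero homogeneous polynomial of weight $b$. By assumption it defines a functional of degree exactly $b$.

For an open set $\Omega\subset M$, let $C(\Omega)\subset\CC^s$ be the span of the vectors
\begin{equation}\label{eq:vectors}
c=\big((Dy_k)(\ph_0)\big)_{k=1}^s,\qquad D=\pa_{\psi_1}\cdots\pa_{\psi_b},
\end{equation}
where $\psi_1,\dots,\psi_b$ have pairwise disjoint compact supports in $\Omega$. As $y_k\in\B_b$, the functional $Dy_k$ is supported in $\bigcup\supp\psi_i$. We may therefore always take $\ph_0$ with compact support in $\Omega$. Note that $C(M)\neq0$.

\emph{Step 1. Let $\theta\in\E$ be equal to $1$ on $\Omega$, and put $(pF)(\ph)=F((1-\theta)\ph)$. Then $p\big(\sum_kc_kv_k\big)\in J$ for all $c\in C(\Omega)$.}

It suffices to treat a vector \eqref{eq:vectors}. Define an algebra endomorphism by $(\rho F)(\ph)=F((1-\theta)\ph+\ph_0)$. For $I\subset\{1,\dots,b\}$ write $\pa_I=\prod_{i\in I}\pa_{\psi_i}$. The support of $1-\theta$ misses $\Omega$, so
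\begin{equation}\label{eq:lower}
\rho\,\pa_I\B_k\subset\B_{k-|I|}.
\end{equation}
For the same reason, the formula
\[
(\rho F-pF)(\ph)=\int_0^1(\pa_{\ph_0}F)\big((1-\theta)\ph+t\ph_0\big)\,dt
\]
shows that $(\rho-p)\B_a\subset\B_{a-1}$. The hypothesis on $Y$ and \eqref{eq:lower} give $\rho DY\in\B'_a+\B_{a-1}\subset J$.

Now expand $\rho DY$ by the Leibniz rule. A monomial $u_1\cdots u_l$ contributes the terms $\prod_j\rho\,\pa_{I_j}u_j$, where the $I_j$ partition $\{1,\dots,b\}$. The numbers $e_j=w(u_j)-|I_j|$ bound the degrees of the factors, and their sum is $a$. If some $e_j$ is negative, the term vanishes. If two of them are positive, it lies in $\N_a(\B)$. In the remaining terms one $e_j$ equals $a$ and all other factors are constants. If this $u_j$ belongs to $G'$, the term lies in $\B'_a$. If not, the maximality of $a$ forces $I_j=\emptyset$ and $u_j\in\{v_1,\dots,v_s\}$. Hence
\[
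\rho DY\equiv\sum_k\rho v_k\cdot\rho Dy_k\pmod J .
\]
Here $\rho Dy_k$ is a constant, and evaluation at $\ph=0$ shows that it equals $c_k$. Since $\rho v_k\equiv pv_k$ modulo $J$, Step 1 follows.

\emph{Step 2. For every finite set $Z\subset M$ there is a finite set $Z'$, disjoint from $Z$, such that $C(\Omega)=C(M)$ for all open $\Omega\supset Z'$.}

Put $C_{Z'}=\bigcap_{\Omega\supset Z'}C(\Omega)$. By finite dimensionality, $C_{Z'}=C(\Omega)$ for some such $\Omega$. This space increases with $Z'$. Choose $Z'$ disjoint from $Z$ so that its dimension is maximal, and suppose that $C_{Z'}\neq C(M)$. Then some $\gamma\in(\CC^s)^*$ annihilates $C_{Z'}$ but not $C(M)$. So $y=\sum\gamma_ky_k$ satisfies $(Dy)(\ph_0)\ne0$ for suitable $\psi_i$ and $\ph_0$.

Take pairwise disjoint open sets $O_i\supset\supp\psi_i$. The distribution $\psi_1\mapsto(Dy)(\ph_0)$ is the first derivative of an element of $\B$, and it does not vanish on $O_1$. Its support has no isolated point, so it does not vanish on $O_1\setminus Z$. We may thus move $\psi_1$ into $O_1\setminus Z$, and then do the same for $\psi_2,\dots,\psi_b$ in turn. It follows that $\supp y^{(b)}(\ph_0)$ contains a point $(x_1,\dots,x_b)$ with distinct $x_i\notin Z$. Then $\gamma$ does not annihilate $C(\Omega)$ for any neighbourhood $\Omega$ of $\{x_1,\dots,x_b\}$. Adding these points to $Z'$ enlarges $C_{Z'}$, a contradiction.

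\emph{Step 3.} By Step 2 there are pairwise disjoint finite sets $Z_0,\dots,Z_a$ such that $C(\Omega)=C(M)$ whenever $\Omega$ contains one of them. Choose $\theta_0,\dots,\theta_a\in\E$ with pairwise disjoint supports and $\theta_i=1$ near $Z_i$, and let $p_i$ be the corresponding endomorphisms. Take $0\ne c\in C(M)$ and put $v=\sum c_kv_k$. By Step 1, $p_iv\in J$ for every $i$. Equation \eqref{eq:difference}, with the variations $-\theta_i\ph$, says that
\[
(1-p_0)\cdots(1-p_a)\,v=0 .
\]
As $J$ is invariant under each $p_i$, this gives $v\in J$. This contradicts the independence of the $v_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
We prove (a) by induction on $n$, starting from $\B_0=\CC$. By the induction hypothesis, $\N_n(\B)$ is spanned by $\B_{n-1}$ and the monomials of weight $n$ in generators of smaller weight. The lemma with $\B'=\CC$ shows that these monomials are independent modulo $\B_{n-1}$. Together with $G_n$ they therefore represent a basis of $\B_n/\B_{n-1}$.

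For (b) we use a second induction, which allows us to choose $G'_k\subset G_k$ for $k<n$. An element $F\in\B'\cap\N_n(\B)$ is congruent modulo $\B_{n-1}$ to a polynomial $Y$ as in the lemma. Only elements of $G'$ occur in $Y$, so $Y\in\N_n(\B')$ and $F-Y\in\B'_{n-1}$. Hence $F\in\N_n(\B')$. The opposite inclusion is obvious.
\end{proof}

\subsection{Time ordering subordinate to a partition of unity}\label{sec:partition}

One might now try to define $\TTR$ on monomials in the generators of $\F$. But the support of a functional can be much smaller than the supports of the generators in which it is expanded, and causal factorization would be lost. We therefore pass to a larger algebra, in which localization is recorded by a discrete label.

Let $K\subset M$ be compact. Let $(\chi_\alpha)_{\alpha\in\Lambda}$ be finitely many nonzero real test functions whose sum is $1$ near $K$. Put $K_\alpha=\supp\chi_\alpha$, and $K_S=\bigcup_{\alpha\in S}K_\alpha$ for $S\subset\Lambda$. Let $\B$ be the algebra of functionals on $\E^\Lambda$ generated by
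\[
(\ph_\alpha)\mapsto F\Big(\sum_\alpha\theta_\alpha\ph_\alpha\Big),\qquad F\in\F,\quad\theta_\alpha\in\E,\quad\supp\theta_\alpha\subset K_\alpha .
\]
It is stable, because $\F$ is stable and the first derivatives are again microcausal. Its regular elements form a stable subalgebra $\B^\reg$, and its local elements form a subspace $\B^\loc$ with $\B^\reg_1\subset\B^\loc\subset\B_1$. The formulas
\[
(\iota F)\big((\ph_\alpha)\big)=F\Big(\sum_\alpha\chi_\alpha\ph_\alpha\Big),\qquad(\pi B)(\ph)=B(\ph,\dots,\ph)
\]
define algebra homomorphisms $\iota:\F\to\B$ and $\pi:\B\to\F$. They do not raise the degree, and they preserve regularity and locality. Moreover $\pi\iota F=F$ if $\supp F\subset K$.

Let $z_\alpha$ be the endomorphism of $\B$ which sets $\ph_\alpha=0$. The $z_\alpha$ are commuting idempotents. Hence $\B=\bigoplus_{S\subset\Lambda}\B^S$, where $z_\alpha=0$ on $\B^S$ for $\alpha\in S$, and $z_\alpha=\id$ on $\B^S$ for $\alpha\notin S$. We have $\B^\emptyset=\CC$ and $\B^S\B^{S'}\subset\B^{S\cup S'}$, and $\supp\pi B\subset K_S$ for $B\in\B^S$.

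The spaces $\B_n$, $\B^\reg$, $\B^\loc$, $\N_n(\B)$ and $\N_n(\B^\reg)$ are invariant under all $z_\alpha$. By Theorem \ref{thm:free}(b), we can therefore choose a generating system of $\B$ such that
\begin{itemize}
\item every generator lies in some $\B^S$ with $S\ne\emptyset$;
\item the regular generators form a generating system of $\B^\reg$;
\item the local generators, together with $1$, form a basis of $\B^\loc$.
\end{itemize}
Every monomial $m$ then lies in some $\B^S$, and we write $K_m=K_S$. For $F\in\F$ put $\Lambda(F)=\{\alpha: K_\alpha\cap\supp F\ne\emptyset\}$. Since $z_\alpha\iota F=\iota F$ for $\alpha\notin\Lambda(F)$, Theorem \ref{thm:free}(a) shows that
\begin{equation}\label{eq:labels}
\text{for }F\in\F_n,\ \ \iota F\text{ is a combination of monomials with }w(m)\le n\text{ and }K_m\subset K_{\Lambda(F)} .
\end{equation}

\begin{lemma}\label{lem:Q}
There is a linear map $Q:\B\to\fA$ with the following properties on monomials.
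\begin{enumerate}[\bf Q1.]
\item $Q(m)=\pi m+O(\hbar)$, and its coefficients have degree at most $w(m)$ and support in $K_m$.
\item $Q(mm')=Q(m)\star Q(m')$ if $K_m\gtrsim K_{m'}$.
\item $Q(v_1\cdots v_k)=\TT_k(\pi v_1,\dots,\pi v_k)$ if all $v_i$ are local generators.
\item $Q(mr)=Q(m)\bullet\pi r$ if $r$ is a monomial in regular generators.
\end{enumerate}
\end{lemma}

\begin{proof}
The monomials form a basis, so we may prescribe $Q$ on them freely. We first treat monomials without regular generators, by recursion on the weight.
\begin{enumerate}[(1)]
\item If all factors of $m$ are local, define $Q(m)$ by Q3. In particular $Q(1)=1$.
\item Otherwise, if $m=m'm''$ with $m',m''\ne1$ and $K_{m'}\gtrsim K_{m''}$, put $Q(m)=Q(m')\star Q(m'')$.
\item In all remaining cases put $Q(m)=\pi m$.
\end{enumerate}
Property Q1 is preserved in each case, and in case (1) property Q2 follows from T2.

In case (2) we must compare two splittings $m=m'm''=n'n''$. The sets $K_{m'}$ and $K_{m''}$ are disjoint, so no generator occurs in both $m'$ and $m''$. The same holds for $n'$ and $n''$. Hence there are monomials $m_{ij}$ with
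\[
m'=m_{11}m_{12},\quad m''=m_{21}m_{22},\quad n'=m_{11}m_{21},\quad n''=m_{12}m_{22}.
\]
Write $Q_{ij}=Q(m_{ij})$. By Q2 in lower weight, the two candidates for $Q(m)$ are
\[
Q_{11}\star Q_{12}\star Q_{21}\star Q_{22}\qquad\text{and}\qquad Q_{11}\star Q_{21}\star Q_{12}\star Q_{22}.
\]
The first splitting gives $K_{m_{12}}\gtrsim K_{m_{21}}$ and the second gives $K_{m_{21}}\gtrsim K_{m_{12}}$. These sets are thus spacelike separated, and $Q_{12}$ and $Q_{21}$ commute by Q1. So the candidates agree.

A general monomial is uniquely of the form $mr$, with $m$ free of regular generators and $r$ a product of regular generators. We put $Q(mr)=Q(m)\bullet\pi r$. Then Q1 is clear, Q4 follows from \eqref{eq:module}, and Q2 follows from \eqref{eq:interchange}. A generator $v$ which is both regular and local satisfies $\pi v=\ph(f)$ for some $f\in\D$, so Q3 follows from T4.
\end{proof}

\subsection{Construction of the associative product}

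We now prove Theorem \ref{thm:main}. It is convenient to construct the inverse $N$ of $\TTR$, since the conditions on $N$ in a given degree are linear. By induction on $n$ we define a $\CC[[\hbar]]$-linear map $N=\id+O(\hbar)$ on $\F_n[[\hbar]]$, extending the one on $\F_{n-1}[[\hbar]]$, such that for $a+b\le n$ and $k\le n$:
\begin{enumerate}[{\bf N1.}]
\item $N(A\star B)=NA\cdot NB$ for $A\in\F_a$ and $B\in\F_b$ with $\supp A\gtrsim\supp B$.
\item $N\TT_k(F_1,\dots,F_k)=F_1\cdots F_k$ for $F_i\in\F_\loc$.
\item $N(A\bullet R)=NA\cdot R$ for $A\in\F_a$ and regular $R\in\F_b$.
\item $N\F_n(O)\subset\F_n(O)[[\hbar]]$ for $O\in\sO$.
\end{enumerate}
On $\F_0=\CC$ we take $N=\id$. Let $n\ge1$, and suppose that $N$ has been constructed in degree $n-1$.

Let $X$ be the vector space with a basis consisting of the symbols in the following table. The last two columns define linear maps $\sigma,\tau:X\to\F_n[[\hbar]]$, which we extend to $X[[\hbar]]$.
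\[
\begin{array}{l|l|l|l}
\text{symbol}&\text{entries}&\sigma&\tau\\ \hline
{[C]}&C\in\F_{n-1}&C&NC\\
{[A,B]}&A\in\F_a,\ B\in\F_{n-a},\ 0<a<n,&A\star B&NA\cdot NB\\
&\supp A\gtrsim\supp B&&\\
{\{F_1,\dots,F_n\}}&F_i\in\F_\loc&\TT_n(F_1,\dots,F_n)&F_1\cdots F_n\\
{[A;R]}&A\in\F_a,\ R\in\F_{n-a}\cap\F_\reg,\ 0\le a<n&A\bullet R&NA\cdot R
\end{array}
\]
At $\hbar=0$ both maps reduce to the map $\sigma_0$ which multiplies the entries of a symbol. An extension of $N$ to degree $n$ satisfies N1--N3 precisely when $N\sigma=\tau$. The essential point is that every classical relation among the symbols can be deformed into a relation for $\sigma$ and $\tau$ simultaneously.

\begin{lemma}\label{lem:lift}
For every $\xi\in\ker\sigma_0$ there is $\hat\xi\in X[[\hbar]]$ with $\hat\xi=\xi+O(\hbar)$ and $\sigma\hat\xi=\tau\hat\xi=0$.
\end{lemma}

\begin{proof}
Only finitely many symbols occur in $\xi$. Let $K$ contain the supports of all their entries. Choose the partition of unity of Section \ref{sec:partition} so fine that $K_{\Lambda(A)}\gtrsim K_{\Lambda(B)}$ for every symbol $[A,B]$ in $\xi$, and let $Q$ be given by Lemma \ref{lem:Q}.

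We claim that there is a linear map $\Phi:\B_n\to\fA$ which equals $NQ$ on $\B_{n-1}$ and satisfies
\begin{equation}\label{eq:Phi}
\Phi(mm')=\Phi(m)\Phi(m'),\qquad\Phi(v_1\cdots v_k)=\pi(v_1\cdots v_k),\qquad\Phi(mr)=\Phi(m)\,\pi r
\end{equation}
in the situations of Q2, Q3 and Q4 respectively, whenever the total weight is at most $n$. In weight less than $n$, the map $NQ$ satisfies \eqref{eq:Phi} by Q1--Q4 and the induction hypothesis N1--N3.

For a monomial of weight $n$ without regular generators, we follow rules (1)--(3) in the proof of Lemma \ref{lem:Q}, with $\star$ and $\TT_k$ replaced by pointwise products. In case (1), the first identity in \eqref{eq:Phi} follows from the second one in lower weight. In case (2), any two splittings give the same value $\prod_{i,j}\Phi(m_{ij})$. For the remaining monomials $mr$ of weight $n$, with $m$ free of regular generators, we put $\Phi(mr)=\Phi(m)\pi r$. Then \eqref{eq:Phi} holds in weight $n$, because $\pi$ is multiplicative and the pointwise product is commutative. This proves the claim.

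For an entry $A$ of a symbol in $\xi$, put $\hat A=Q\iota A$. By Q1 and \eqref{eq:labels}, $\hat A=A+O(\hbar)$. Its coefficients have support in $K_{\Lambda(A)}$, and their degree does not exceed that of $A$. We obtain $\hat\xi$ from $\xi$ by the replacements
\[
[C]\mapsto[\hat C],\qquad[A,B]\mapsto[\hat A,\hat B],\qquad[A;R]\mapsto[\hat A;R],
\]
leaving the symbols $\{F_1,\dots,F_n\}$ unchanged. Here $[\hat A,\hat B]$ stands for $\sum_{k,l}\hbar^{k+l}[\hat A_k,\hat B_l]$, and similarly for the other symbols. All of these are allowed symbols, by the choice of the partition of unity.

Expanding the images under $\iota$ into monomials, we get from \eqref{eq:labels}, Q2--Q4 and \eqref{eq:Phi}
\begin{align*}
Q\iota C&=\hat C,&\Phi\iota C&=N\hat C,\\
Q\iota(AB)&=\hat A\star\hat B,&\Phi\iota(AB)&=N\hat A\cdot N\hat B,\\
Q\iota(F_1\cdots F_n)&=\TT_n(F_1,\dots,F_n),&\Phi\iota(F_1\cdots F_n)&=F_1\cdots F_n,\\
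Q\iota(AR)&=\hat A\bullet R,&\Phi\iota(AR)&=N\hat A\cdot R .
\end{align*}
Therefore $\sigma\hat\xi=Q\iota\sigma_0\xi=0$ and $\tau\hat\xi=\Phi\iota\sigma_0\xi=0$.
\end{proof}

It remains to define $N$ on a complement of $\sigma_0X$, which has to be adapted to the resolution. For $O\in\sO$, let $X(O)$ be the span of the symbols whose entries all have support in $O$. Both $\sigma$ and $\tau$ map $X(O)$ into $\F_n(O)[[\hbar]]$; for $\tau$ this uses N4 in degree $n-1$. Choose subspaces $W_O$ with
\begin{equation}\label{eq:WO}
\F_n(O)=W_O\oplus\Big(\sigma_0X(O)+\sum_{O'\in\sO,\ O'\subsetneq O}\F_n(O')\Big),
\end{equation}
and put $W=\sum_OW_O$. Since $\sO$ has no infinite decreasing chain, induction over $\sO$ gives
\begin{equation}\label{eq:span}
\F_n(O)=\sigma_0X(O)+\big(W\cap\F_n(O)\big).
\end{equation}

We claim that $W\cap\sigma_0X=0$. Suppose that a finite sum $\sum w_{O'}$ of nonzero elements $w_{O'}\in W_{O'}$, with distinct $O'$, lies in $\sigma_0X$. Let $O$ be maximal among the sets which occur. Apply the substitution $\ph\mapsto\theta\ph$, where $\theta$ has compact support in $O$ and equals $1$ near $\supp w_O$. It fixes $w_O$, and it maps $\sigma_0X$ into $\sigma_0X(O)$. It maps every other $w_{O'}$ into $\F_n(O\cap O')$, and $O\cap O'\subsetneq O$ by maximality. This contradicts \eqref{eq:WO}, and so $\F_n=\sigma_0X\oplus W$.

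Let $X'$ be a complement of $\ker\sigma_0$ in $X$. The map
\[
X'[[\hbar]]\oplus W[[\hbar]]\to\F_n[[\hbar]],\qquad(\xi,w)\mapsto\sigma\xi+w,
\]
is bijective, because it is so at $\hbar=0$. We define
\[
N(\sigma\xi+w)=\tau\xi+w .
\]
Then $N=\id+O(\hbar)$. The map $N\sigma-\tau$ vanishes on $X'$ and on the lifts of Lemma \ref{lem:lift}. Every element of $X[[\hbar]]$ is a sum of an element of $X'$, a lift and a multiple of $\hbar$. Hence the image of $N\sigma-\tau$ is divisible by all powers of $\hbar$, and $N\sigma=\tau$.

Thus $N$ extends the previous map and satisfies N1--N3. By \eqref{eq:span}, applied order by order, any $F\in\F_n(O)$ can be written as $\sigma\xi+w$ with $\xi\in X(O)[[\hbar]]$ and $w\in(W\cap\F_n(O))[[\hbar]]$. Then $NF=\tau\xi+w$, which proves N4 and completes the induction.

Finally, extend $N$ coefficientwise to $\fA$ and put
\[
\TTR=N^{-1}=\sum_{k\geq 0}(\id-N)^k .
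\]
Properties (i), (ii) and (iv) follow from N2, N1 and N4. Condition N3 with $A=1$ gives $\TTR R=\TT R$, and it then reads $A\T\TT R=A\TR\TT R$. Since $\TT$ is a bijection of $\F_\reg[[\hbar]]$, this is (iii). Theorem \ref{thm:main} is proved.\hfill$\square$

\begin{remark}
The field equation T4 is needed only for (iii). Without it, one omits Q4, N3 and the symbols $[A;R]$, and applies rules (1)--(3) to all monomials. The same proof then gives (i), (ii) and (iv).
\end{remark}

\begin{remark}
Let $V\in\fA$, let $\lambda$ be a formal parameter, and let $\mathcal S$ be the $\TR$-exponential of $i\lambda V/\hbar$. Bogoliubov's map $R_V(F)=\mathcal S^{\star-1}\star(\mathcal S\TR F)$ is now a bijection of $\fA[\hbar^{-1}][[\lambda]]$, with inverse
\[
R_V^{-1}(F)=\mathcal S^{-1}\TR(\mathcal S\star F),
\]
where $\mathcal S^{-1}$ is the inverse for $\TR$. Hence $F\star_VG=R_V^{-1}(R_VF\star R_VG)$ is an associative product on this space. These formulas, given in \cite{FR} for regular functionals, thus hold for renormalized local interactions.
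\end{remark}

\section{Obstructions to stronger extensions}
\subsection{The product at first order}

We now show that Theorem \ref{thm:main} cannot be improved in the three most natural ways. All obstructions appear at first order in $\hbar$, so they do not depend on the renormalization of loops.

Let $\fC\supset\F_\pol$ be an algebra of smooth functionals. By a \emph{time-ordered product} on $\fC[[\hbar]]$ we mean any commutative and associative $\CC[[\hbar]]$-bilinear product
\[
F\circ G=FG+\hbar\,\mu(F,G)+O(\hbar^2)
\]
such that
\begin{align}
\mu(F,G)&=\langle F^{(1)},\Delta_+G^{(1)}\rangle&&\text{for equicausal }F,G\in\fC\text{ with }\supp F\gtrsim\supp G,\label{eq:mu1}\\
\mu(\ph(f),\ph(g))&=\langle f,H_Fg\rangle&&\text{for }f,g\in\D.\label{eq:mu2}
\end{align}
The products of Theorem \ref{thm:main} are of this kind. We assume neither continuity of $\mu$ nor equivalence with the pointwise product. By \eqref{eq:mu1}, $\mu$ vanishes if one argument is constant.

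\begin{lemma}\label{lem:square}
Let $F,G\in\fC$ be equicausal with spacelike separated supports, and let $F(\ph)=0$. Then $\mu(FG,FG)(\ph)=G(\ph)^2\mu(F,F)(\ph)$.
\end{lemma}

\begin{proof}
The first order of $(F\circ G)\circ(F\circ G)=(F\circ F)\circ(G\circ G)$ is
\[
\mu(FG,FG)+2FG\,\mu(F,G)=\mu(F^2,G^2)+F^2\mu(G,G)+G^2\mu(F,F).
\]
At $\ph$ we have $F=0$ and $(F^2)^{(1)}=0$, so $\mu(F^2,G^2)(\ph)=0$ by \eqref{eq:mu1}.
\end{proof}

Both counterexamples use the same geometry. Take a smooth spacelike Cauchy surface \cite{BS} and a point $o$ on it. Choose coordinates centred at $o$ such that $dx^1$ is spacelike on the closed unit coordinate ball $U$. Put $\epsilon_j=10^{-j}$. There are closed coordinate balls $U_1,U_1',U_2,U_2',\dots$ such that $U_j$ and $U'_j$ lie within coordinate distance $\epsilon_j^2$ of $o$, and each ball is spacelike to $o$ and to all the other balls. To find them, pick distinct centres on the Cauchy surface which converge to $o$ fast enough. Then choose the radii successively, so that each ball is spacelike to the earlier balls and to the compact set formed by $o$ and the other centres.

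For a function $a$ supported in one of these balls, put
\[
\|a\|_\nu=\sup_\xi\,(1+|\xi'|)^\nu(1+|\xi_1|)^{-3}|\hat a(\xi)|,
\]
where $\xi'$ consists of the components of $\xi$ other than $\xi_1$. Let $\Xi_k$ be the closed cone of covectors over $U^k$ in which one entry is a nonzero multiple of $dx^1$ and all other entries vanish. It avoids $\overline V_\pm^{\,k}$. Fourier transformation gives the following two estimates.
\begin{itemize}
\item $|\ph(a)|\le C\|a\|_0\|\ph\|_{C^{d+4}(U)}$.
\item For test functions $g$ supported in products of the balls, each continuous seminorm of $a\otimes g$ in $\mathcal D'_{\Xi_k}$ is at most $C\|a\|_\nu\|g\|_{C^\nu}$, for some $C$ and $\nu$.
\end{itemize}
The source of the obstructions is that the Feynman pairing is unbounded for these norms.

\begin{lemma}\label{lem:test}
For all $j,\nu$ and all $\varepsilon,L>0$ there is a real test function $a$, supported in $U_j$, with $\|a\|_\nu\le\varepsilon$ and $|\langle a,H_Fa\rangle|\ge L$.
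\end{lemma}

The proof is given in Appendix \ref{app:test}.

\subsection{Supports and field independence}

\begin{theorem}\label{thm:local}
Let $\circ$ be a time-ordered product on $\fC[[\hbar]]$.
\begin{enumerate}[\rm(a)]
\item There is a quadratic $F\in\F_\pol$ with $\supp\mu(F,F)\not\subset\supp F$.
\item The identity $\pa_\psi\mu(F,G)=\mu(\pa_\psi F,G)+\mu(F,\pa_\psi G)$ fails for some $F,G\in\F_\pol$ and $\psi\in\D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose real test functions $\psi_j$ and $g_j$, supported in $U_j'$, with $\psi_j\to0$ in $\E$ and $\int\psi_jg_j=1$. By Lemma \ref{lem:test}, choose $a_j$ supported in $U_j$ with
\[
\|a_j\|_j\|g_j\|_{C^j}\le2^{-j},\qquad|\langle a_j,H_Fa_j\rangle|\ge1 .
\]
The series $\sum_ja_j\otimes g_j$ converges in $\mathcal D'_{\Xi_2}$. So $A=\sum_jA_j$, with $A_j=\ph(a_j)\ph(g_j)$, belongs to $\F_\pol$. We show that the failure of either (a) or (b) implies
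\begin{equation}\label{eq:second}
\pa_{\psi_j}^2\mu(A,A)(0)=2\langle a_j,H_Fa_j\rangle\qquad\text{for all }j .
\end{equation}
This is impossible, since the second derivative of the smooth functional $\mu(A,A)$ at $0$ is a continuous bilinear form and $\psi_j\to0$.

Suppose that (b) fails, so that the Leibniz rule always holds. We have $\pa_{\psi_j}A=\ph(a_j)$ and $\pa^2_{\psi_j}A=0$. Hence \eqref{eq:second} follows from \eqref{eq:mu2}.

Suppose that (a) fails. Put $A'=A-A_j$ and evaluate
\[
\mu(A,A)=\mu(A_j,A_j)+2\mu(A_j,A')+\mu(A',A')
\]
at $t\psi_j$. The last term does not depend on $t$, because its support lies in $\supp A'$, which misses $U'_j$. The middle term vanishes by \eqref{eq:mu1}, since the first derivative of $A'$ vanishes at $t\psi_j$. The first term equals $t^2\langle a_j,H_Fa_j\rangle$, by Lemma \ref{lem:square} with $F=\ph(a_j)$ and $G=\ph(g_j)$. This gives \eqref{eq:second} again.
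\end{proof}

In particular, the chain condition on $\sO$ in Theorem \ref{thm:main} cannot be omitted, for otherwise one could take the family of all open sets.

\subsection{Functionals of infinite degree}

A functional of infinite degree can split into infinitely many spacelike separated factors. Causal factorization then prescribes the values of its time-ordered square at infinitely many configurations, and these values need not be those of a continuous functional.

\begin{theorem}\label{thm:infinite}
If $\fC$ contains all equicausal functionals, then there is no time-ordered product on $\fC[[\hbar]]$. In particular there is none on the space of all microcausal functionals.
\end{theorem}

\begin{proof}
Suppose that there is one. Choose smooth real functions $\eta,\zeta,\kappa$ on $\RR$ such that
\begin{itemize}
\item $\eta=0$ on $[-2,2]$ and $\eta=1$ outside $(-3,3)$;
\item $\supp\zeta\subset[-1,1]$ and $\zeta=1$ on $[-\frac12,\frac12]$;
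\item $\supp\kappa\subset[1,2]$ and $\kappa(\frac32)=1$.
\end{itemize}
Let $f_j\ge0$ be a test function supported in $U_j'$ with integral $1$, and put $s_j=\ph(f_j)/\epsilon_j$. The functionals $\eta(s_j)-1$, $\zeta(s_j)$ and $\kappa(s_j)$ are regular. Let $M_j$ be a bound, uniform in $\ph$, for their values and for the $C^j$-norms of the kernels of their first $j$ derivatives. Choose $\delta_j\in(0,1]$ with $\delta_jM_{j+1}\le2^{-j}$.

Let $\ph_j$ be the constant configuration $\frac32\epsilon_j$, and put
\[
h_j=\eta(s_j)+\delta_j\zeta(s_j),\qquad k_j=\kappa(s_j).
\]
By Lemma \ref{lem:test}, choose $a_j$ supported in $U_j$ with $\|a_j\|_j\le1$ and
\begin{equation}\label{eq:large}
(\delta_1\cdots\delta_{j-1})^2\,\big|\mu(h_j,h_j)(\ph_j)+\langle a_j,H_Fa_j\rangle\big|\ge j .
\end{equation}
Define
\[
\ell_j=\ph(a_j)-\ph_j(a_j),\qquad A_j=h_j+k_j\ell_j,\qquad A=\prod_{j\ge1}A_j .
\]

We first show that the product converges to an equicausal functional. The open sets
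\[
\mathcal V_L=\{\ph:\ \sup\nolimits_U|d\ph|<L\}
\]
increase with $L$ and cover $\E$; here $|d\ph|$ is the Euclidean norm in our coordinates. Fix $L$, and choose $J$ with $\epsilon_J<1/(10L)$. Let $J\le i<j$, and let $\ph\in\mathcal V_L$ satisfy $A_j(\ph)\ne1$. Then $|\ph(f_j)|\le3\epsilon_j$, so
\[
|\ph(f_i)|\le3\epsilon_j+2L\epsilon_i^2\le\tfrac12\epsilon_i ,
\]
and hence $A_i(\ph)=\delta_i$. Thus $A_i(A_j-1)=\delta_i(A_j-1)$ on $\mathcal V_L$, and there
\begin{equation}\label{eq:telescope}
\prod_{j=J}^{J'}A_j=A_J+\sum_{j=J+1}^{J'}\delta_J\cdots\delta_{j-1}\,(A_j-1).
\end{equation}
Fix $k$. By the choice of $\delta_{j-1}$ and $a_j$, the $j$-th term of the sum satisfies two estimates for large $j$.
\begin{itemize}
\item Its $k$-th derivative in the directions $\psi_1,\dots,\psi_k$ is bounded by
\[
C\,2^{-j}\big(1+\|\ph\|_{C^{d+4}(U)}\big)\prod_i\|\psi_i\|_{C^{d+4}(U)} .
\]
\item Each continuous seminorm of its $k$-th derivative in $\mathcal D'_{\Xi_k}$ is $O(2^{-j})$, uniformly for $\ph$ in a compact set.
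\end{itemize}
So \eqref{eq:telescope} converges on $\mathcal V_L$ to a smooth function, whose $k$-th derivatives are bounded in $\mathcal D'_{\Xi_k}$ on compact sets. Multiplication by the finitely many regular factors $A_i$ with $i<J$ preserves this. Every compact subset of $\E$ lies in some $\mathcal V_L$, so $A$ is equicausal.

The same argument, with $J>j$, applies to $Y_j=\prod_{i\ne j}A_i$. We have $A=A_jY_j$, and the supports of $A_j$ and $Y_j$ are spacelike separated.

We now evaluate at $\ph_j$. There $s_i\le0.15$ for $i<j$, $s_j=\frac32$, and $s_i\ge15$ for $i>j$. Hence
\[
h_j=\ell_j=A_j=0,\qquad k_j=1,\qquad Y_j=\delta_1\cdots\delta_{j-1}\qquad\text{at }\ph_j .
\]
Lemma \ref{lem:square}, used twice, gives
\[
\mu(A,A)(\ph_j)=(\delta_1\cdots\delta_{j-1})^2\mu(A_j,A_j)(\ph_j),\qquad\mu(k_j\ell_j,k_j\ell_j)(\ph_j)=\langle a_j,H_Fa_j\rangle .
\]
Since $h_jk_j=0$ identically, the first order of $(h_j\circ k_j)\circ\ell_j=h_j\circ(k_j\circ\ell_j)$ reads
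\[
\mu(h_j,k_j\ell_j)=\mu(h_j,k_j)\,\ell_j-h_j\,\mu(k_j,\ell_j),
\]
and this vanishes at $\ph_j$. Therefore
\[
\mu(A_j,A_j)(\ph_j)=\mu(h_j,h_j)(\ph_j)+\langle a_j,H_Fa_j\rangle ,
\]
and \eqref{eq:large} gives $|\mu(A,A)(\ph_j)|\ge j$. But $\ph_j\to0$ in $\E$, so $\mu(A,A)$ is not continuous. This is a contradiction.
\end{proof}

\section{Conclusions and outlook}

On every globally hyperbolic spacetime, the operator product and the renormalized time-ordered product of the scalar field can be defined on the same space. One may take either all polynomial microcausal functionals or all equicausal functionals of finite degree. The second product is equivalent to the pointwise product, and it coincides with the first on all causally ordered pairs. Field independence and exact preservation of supports are incompatible with a domain of this size, and on the space of all equicausal functionals no time-ordered product exists.

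The extension of Theorem \ref{thm:main} depends on choices of bases and complements in infinite dimensional spaces. It is an existence result, and we make no claim of uniqueness or covariance. The choices do not affect time-ordered products of local or regular functionals, or products of causally ordered factors.

We have not treated ghosts and antifields, for which a graded version of Theorem \ref{thm:free} would be the first step. It also remains open whether the product extends to algebras of analytic functionals of infinite degree, since the proof of Theorem \ref{thm:infinite} relies on cutoffs in configuration space.

\appendix
\section{Appendix}
\subsection{Operations on equicausal functionals}\label{app:closure}

We use the standard continuity properties of the spaces $\mathcal D'_\Xi$; see \cite{BDH}. On distributions with support in a fixed compact set, the following operations map bounded sets to bounded sets, with the cone transforming by H\"ormander's rules: differentiation, push-forward, and multiplication or tensor product with smooth functions from a bounded set.

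The derivatives of $\pa_\psi F$, of $F(\theta\,\cdot+\psi)$, and of the coefficients of $F\T R$ for a regular polynomial $R$, arise from those of $F$ by inserting smooth factors and integrating out variables. The smooth factors range over bounded sets when $\ph$ ranges over a compact set. A singular covector of the result is obtained from one in the original cone by deleting and inserting zero entries, so it avoids $\overline V_\pm^{\,k}$. These operations therefore preserve equicausality. They also preserve polynomials.

In the constructions of causal perturbation theory, the Wick expansion expresses each coefficient of $\TT_n(F_1,\dots,F_n)$ as a finite sum of terms
\[
\big\langle u,\ \ell(j_{x_1}\ph,\dots,j_{x_n}\ph)\big\rangle .
\]
Here $\ell$ is a smooth function of the jets, and $u$ is a compactly supported distribution on $M^n$ which does not depend on $\ph$. By the microlocal spectrum condition, the wave front set of $u$ avoids $\overline V_\pm^{\,n}$ \cite{BF,HW1}.

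The $k$-th derivative of such a term is a finite sum. Each summand is obtained by multiplying $u$ by a smooth function depending continuously on $\ph$, pushing forward under a map $(x_1,\dots,x_n)\mapsto(x_{i_1},\dots,x_{i_k})$, and differentiating. The resulting closed cone does not depend on $\ph$. It consists of covectors $(\xi_1,\dots,\xi_k)$ for which the sums $\big(\sum_{l:\,i_l=i}\xi_l\big)_{i=1}^n$ either all vanish or form a singular covector of $u$. If the $\xi_l$ all lie in $\overline V_+$ and are not all zero, the same is true of these sums, and likewise for $\overline V_-$. The cone therefore avoids $\overline V_\pm^{\,k}$, and the term is equicausal.

\subsection{Proof of Lemma \ref{lem:test}}\label{app:test}

Let $\chi\ne0$ be a real test function supported in $U_j$. Put $b_\lambda=\chi\cos(\lambda x^1)$ and $a_\lambda=Pb_\lambda$. Then
\[
a_\lambda=\sum_\pm\sum_{m=0}^2\lambda^m\chi_{m,\pm}\,e^{\pm i\lambda x^1}
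\]
with fixed test functions $\chi_{m,\pm}$. Their Fourier transforms decay rapidly, and
\[
(1+|\xi_1|)^{-3}\le(1+\lambda)^{-3}(1+|\xi_1\mp\lambda|)^3 .
\]
Hence $\|a_\lambda\|_\nu=O(\lambda^{-1})$ for every $\nu$. On the other hand, $H_Fa_\lambda=ib_\lambda$, so
\[
|\langle a_\lambda,H_Fa_\lambda\rangle|=\Big|\int b_\lambda Pb_\lambda\Big|=\frac{\lambda^2}2\Big|\int g^{11}\chi^2\Big|+O(\lambda).
\]
The component $g^{11}$ of the inverse metric has a fixed sign on $U$, because $dx^1$ is spacelike there. So this expression tends to infinity, and $a=a_\lambda$ has the required properties for large $\lambda$.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{BS} A.~N.~Bernal, M.~S\'anchez, \emph{On smooth Cauchy hypersurfaces and Geroch's splitting theorem}, Commun. Math. Phys. \textbf{243} (2003) 461--470.
\bibitem{BDH} C.~Brouder, N.~V.~Dang, F.~H\'elein, \emph{Continuity of the fundamental operations on distributions having a specified wave front set}, Studia Math. \textbf{232} (2016) 201--226.
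\bibitem{BDLR} C.~Brouder, N.~V.~Dang, C.~Laurent-Gengoux, K.~Rejzner, \emph{Properties of field functionals and characterization of local functionals}, J. Math. Phys. \textbf{59} (2018) 023508.
\bibitem{BDF} R.~Brunetti, M.~D\"utsch, K.~Fredenhagen, \emph{Perturbative algebraic quantum field theory and the renormalization groups}, Adv. Theor. Math. Phys. \textbf{13} (2009) 1541--1599.
\bibitem{BF} R.~Brunetti, K.~Fredenhagen, \emph{Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds}, Commun. Math. Phys. \textbf{208} (2000) 623--661.
\bibitem{EG} H.~Epstein, V.~Glaser, \emph{The role of locality in perturbation theory}, Ann. Inst. H. Poincar\'e A \textbf{19} (1973) 211--295.
\bibitem{ESS} D.~Erman, S.~V.~Sam, A.~Snowden, \emph{Big polynomial rings and Stillman's conjecture}, Invent. Math. \textbf{218} (2019) 413--439.
\bibitem{FR} K.~Fredenhagen, K.~Rejzner, \emph{Batalin-Vilkovisky formalism in perturbative algebraic quantum field theory}, Commun. Math. Phys. \textbf{317} (2013) 697--725.
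\bibitem{GrR} B.~M.~W.~Graham, K.~Rejzner, \emph{Measurement schemes for interacting quantum fields}, arXiv:2612.11197.
\bibitem{GR} O.~Gwilliam, K.~Rejzner, \emph{The observables of a perturbative algebraic quantum field theory form a factorization algebra}, arXiv:2212.08175.
\bibitem{HR} E.~Hawkins, K.~Rejzner, \emph{The star product in interacting quantum field theory}, Lett. Math. Phys. \textbf{110} (2020) 1257--1313.
\bibitem{HRV} E.~Hawkins, K.~Rejzner, B.~Visser, \emph{A novel class of functionals for perturbative algebraic quantum field theory}, arXiv:2312.15203.
\bibitem{HW1} S.~Hollands, R.~M.~Wald, \emph{Existence of local covariant time ordered products of quantum fields in curved spacetime}, Commun. Math. Phys. \textbf{231} (2002) 309--345.
\bibitem{HW2} S.~Hollands, R.~M.~Wald, \emph{Conservation of the stress tensor in perturbative interacting quantum field theory in curved spacetimes}, Rev. Math. Phys. \textbf{17} (2005) 227--311.
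\bibitem{Peetre} J.~Peetre, \emph{Rectification \`a l'article ``Une caract\'erisation abstraite des op\'erateurs diff\'erentiels''}, Math. Scand. \textbf{8} (1960) 116--120.
\bibitem{Weiss} M.~Weiss, \emph{Embeddings from the point of view of immersion theory, Part I}, Geom. Topol. \textbf{3} (1999) 67--101.
\end{thebibliography}

\end{document}
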